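\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\tmu{{\mu^{\times}}}
\def\htmu{{\widehat{\mu}^{\times}}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\eps{{\varepsilon}}
\def\bfs{{\bf s}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Approximation to $p$-adic Sturmian numbers]{On the multiplicative approximation to $p$-adic Sturmian numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $\xi$ a $p$-adic number whose digits form a Sturmian word, of arbitrary slope and intercept. We determine, up to a factor $p^{o(m)}$, the least product $|ab|$ of nonzero integers with $|b\xi-a|_p\le p^{-m}$. This gives exact formulas for the ordinary and uniform multiplicative irrationality exponents of $\xi$ and of all its rational translates. For the $p$-adic Fibonacci number these exponents are $2+2/\sqrt5$ and $(7+\sqrt5)/4$, as conjectured by Bugeaud.
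\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Fix a prime number $p$ and an irrational $\xi$ in $\Q_p$. The classical exponent $\mu(\xi)$ is the supremum of the $\mu$ such that $|b\xi-a|_p\le\max\{|a|,|b|\}^{-\mu}$ for infinitely many pairs of nonzero integers $a,b$. Since $a$ and $b$ may have very different sizes, it is natural to replace their maximum by their geometric mean. This leads to the exponents studied by Bugeaud and Schleischitz \cite{BuSc}; see also \cite{BaBu}.

\begin{definition}
We write $\tmu(\xi)$ (resp., $\htmu(\xi)$) for the supremum of the real numbers $\mu$ such that
$$
0<|ab|^{1/2}\le X,\qquad |b\xi-a|_p\le X^{-\mu}
$$
can be solved in integers $a,b$ for arbitrarily large $X$ (resp., for all large $X$).
\end{definition}

One has $\mu\le\tmu\le2\mu$, and both new exponents may change when a rational number is added to $\xi$. They are hard to bound from above. Known good approximations to $\xi$ usually control $\mu(\xi)$, by the triangle inequality. They say much less about the pairs for which $|b|$ is far larger than $|a|$, which are related to the digits of $1/\xi$.

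Bugeaud \cite{Bu21} proved that $\tmu=3$ and $\htmu=2$ for the $p$-adic Thue--Morse number over $\{-1,1\}$, which is an infinite product. He also considered the number $\xi_{{\bf f},p}=\sum_{n\ge1}f_np^n$, where $f_1f_2\ldots=01001010\ldots$ is the Fibonacci word. With $\gamma=(1+\sqrt5)/2$, he showed in \cite[Theorem 7.1]{Bu21} that
\begin{equation}\label{bug}
\tmu(\xi_{{\bf f},p})\ge\gamma^2+\frac1{1+\gamma^2}=2+\frac2{\sqrt5},
\qquad
\htmu(\xi_{{\bf f},p})\ge2+\frac1{2\gamma}.
\end{equation}
He conjectured that equality holds in both places, and identified the pairs with $|b|>|a|$ as the obstacle.

In this paper we remove that obstacle for every Sturmian word. We show that, for every large $m$, the best multiplicative approximation modulo $p^m$ is essentially no better than one obtained from a repetition in the first $m$ digits.

For real numbers with a Sturmian expansion, the irrationality exponent was determined by Bugeaud and Kim \cite{BuKi} and the continued fraction by Bugeaud and Laurent \cite{BuLa}. Ooto \cite{Oo} studied $p$-adic Sturmian numbers in Mahler's classification, and Kamae, Tamura and Wen \cite{KTW} computed the Hankel determinants of the Fibonacci word. These works do not deal with the multiplicative exponents.

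\section{Approximation to $p$-adic Sturmian numbers}\label{sec:2}

Let $\theta=[0;a_1,a_2,\ldots]$ be irrational, with convergents $r_k/q_k$, and let $\rho$ be real. Put
$$
h(n)=\lfloor n\theta+\rho\rfloor,\qquad s_n=h(n+1)-h(n).
$$
Then $\bfs=s_0s_1\ldots$ is the Sturmian word of slope $\theta$ and intercept $\rho$. Up to renaming the letters, every Sturmian word has this form. For $\rho=\theta$ the word is called characteristic; the Fibonacci word is the characteristic word of slope $\gamma^{-2}$. A {\it Sturmian number attached to $\bfs$} is a $p$-adic number
\begin{equation}\label{xi}
\xi=u\sum_{n\ge0}s_np^n+v,\qquad u,v\in\Q,\quad u\ne0 .
\end{equation}

\begin{definition}
A repetition of $\bfs$ is a triple of integers $(q,i,j)$ with $1\le q\le i\le j$ and $s_n=s_{n-q}$ for $i\le n<j$. For $m\ge1$, let $L(m)$ be the minimum of
$$
i+q+2(m-j)
$$
over all repetitions with $j\le m$.
\end{definition}

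Thus $L(m)$ is the least value of $|U|+2q+2|W|$, where $s_0\ldots s_{m-1}=UVW$ and $V$ has period $q\le|V|$. The repetition $(1,m,m)$ shows that $L(m)\le m+1$.

\begin{theorem}\label{main}
Let $\xi$ be a Sturmian number attached to $\bfs$. As $m$ tends to infinity,
$$
\min\{|ab|:\ a,b\in\Z\setminus\{0\},\ |b\xi-a|_p\le p^{-m}\}=p^{L(m)+o(m)}.
$$
Consequently,
$$
\tmu(\xi)=\limsup_{m\to\infty}\frac{2m}{L(m)},\qquad
\htmu(\xi)=\liminf_{m\to\infty}\frac{2m}{L(m)}.
$$
In particular, these exponents do not depend on $p$, $u$ or $v$.
\end{theorem}

For characteristic words we obtain closed formulas.

\begin{theorem}\label{char}
Let $\xi$ be attached to the characteristic word of slope $\theta$.

$(i)$ If $a_k=1$ for all large $k$, then
$$
\tmu(\xi)=2+\frac2{\sqrt5},\qquad \htmu(\xi)=2+\frac1{2\gamma}.
$$
Hence both inequalities in \eqref{bug} are equalities.

$(ii)$ For every other slope, $\tmu(\xi)=\mu(\xi)=1+\limsup q_{k+1}/q_k$.

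$(iii)$ If $a_k\ge4$ for all large $k$, then
$$
\htmu(\xi)=\min\Bigl\{\frac52,\ \liminf_{k\to\infty}\frac{3q_{k+1}+2q_k}{q_{k+1}+2q_k}\Bigr\}.
$$
\end{theorem}

In the range $|b|\le|a|$, the method identifies all the good approximations.

\begin{theorem}\label{roth}
Let $\xi$ be as in \eqref{xi} and let $\eta>0$. For all but finitely many integer solutions of
\begin{equation}\label{good}
|b\xi-a|_p<|ab|^{-1-\eta}
\end{equation}
with $0<|b|\le|a|$, there is a prefix $UVV$ of $\bfs$ such that $a/b$ is obtained by replacing $\bfs$ with $UVVV\ldots$ in \eqref{xi}.
\end{theorem}

Here is the plan of the proof. The upper bound in Theorem \ref{main} is the usual construction by periodic completion, recalled in Section \ref{sec:3}. In Section \ref{sec:4} we write $\xi$ modulo $p^m$, up to a rational factor of small height, as a value of a polynomial $1+ZG(X,Y)$ with a bounded number of terms. The transcendence of {\it real} Sturmian numbers implies that the values taken by $X,Y,Z$ behave like independent variables. In Section \ref{sec:5} we deduce that each good approximation to $\xi$ gives an almost equally good formal approximation to $1+ZG$. In Section \ref{sec:6} we inspect its two lowest coefficients in $Z$. They produce a repetition whose period is controlled by the smaller of $|a|$ and $|b|$, whichever that is. No information on the digits of $1/\xi$ is needed. Theorem \ref{char} is proved in Section \ref{sec:7}.

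Pad\'e approximants were used to bound irrationality exponents in \cite{AdRi,Bu11,Bu21}. The principle that very good numerical approximations come from formal ones appears, for power sums and by way of the Subspace Theorem, in the work of Corvaja and Zannier \cite{CoZa}. Treating a number of small height as an extra variable is an idea from the theory of moving targets \cite{Vo}.

Implied constants may depend on $p$, $\xi$ and the parameter $\eps$ introduced below, but not on $k$ or $m$.

\section{Multiplicative minima and repetitions}\label{sec:3}

Let $p^{M(m)}$ denote the minimum in Theorem \ref{main}. The system defining the exponents has a solution exactly when $M(\lceil\mu\log_pX\rceil)\le2\log_pX$. Therefore
\begin{equation}\label{expo}
\tmu(\xi)=\limsup_{m\to\infty}\frac{2m}{M(m)},\qquad
\htmu(\xi)=\liminf_{m\to\infty}\frac{2m}{M(m)},
\end{equation}
which is a form of \cite[Theorem 3.4]{Bu21}. To prove Theorem \ref{main}, it is thus enough to show that $M(m)=L(m)+o(m)$.

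\begin{lemma}\label{easy}
Let $(q,i,j)$ be a repetition with $j\le m$. There are integers $a'$ and $b'\ne0$ with
$$
|a'|\ll p^{i+m-j},\qquad |b'|\ll p^{q+m-j},\qquad |b'\xi-a'|_p\le p^{-m},
$$
such that $a'/b'$ is obtained by replacing $\bfs$ with $s_0\ldots s_{i-q-1}(s_{i-q}\ldots s_{i-1})^\infty$ in \eqref{xi}. Moreover, $M(m)\le L(m)+O(1)$.
\end{lemma}

\begin{proof}
Let $D$ be a common denominator of $u$ and $v$. With the convention $s_n=0$ for $n<0$, take $b'=Dp^{m-j}(1-p^q)$ and
$$
a'=Dp^{m-j}\Bigl(u\sum_{n=0}^{i-1}(s_n-s_{n-q})p^n+v(1-p^q)\Bigr).
$$
These integers have the stated properties. If $a'=0$, then $|D\xi|_p\le p^{-j}$, so $j$ is bounded. For large $m$ this cannot happen for a repetition realizing $L(m)$, since $L(m)\le m+1$. The last assertion follows.
\end{proof}

\section{A lacunary form of Sturmian numbers}\label{sec:4}

For $\lambda=(n,r)$ in $\Z^2$, put $\ell(\lambda)=n\theta-r$. The map $\ell$ is injective. Write $\lambda_k=(q_k,r_k)$ and $\delta_k=\ell(\lambda_k)$. Recall that $\lambda_k,\lambda_{k+1}$ form a basis of $\Z^2$, and that the $\delta_k$ alternate in sign and decrease to $0$ in absolute value.

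Set $I(\delta)=[0,\delta)$ for $\delta>0$ and $I(\delta)=[\delta,0)$ for $\delta<0$. Let $\lambda=(q,r)$ satisfy $q\ge1$ and $|\delta|<1$, where $\delta=\ell(\lambda)$. Then
\begin{equation}\label{break}
h(n)-h(n-q)-r=
\begin{cases}
\sgn\delta&\text{if } n\theta+\rho\in I(\delta)+\Z,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We call the integers $n\ge q$ for which the first case occurs the {\it breaks} of $\lambda$. We shall use the following evident fact. If $\delta\delta'<0$ and $|\delta'|<|\delta|$, then
\begin{equation}\label{return}
\text{for $y\in I(\delta)$, exactly one of $y+\delta'$, $y+\delta'+\delta$ lies in $I(\delta)$.}
\end{equation}

\begin{lemma}\label{gaps}
Let $k\ge2$. Order the points $\nu=(n,r)$ with $n\ge q_k$ and $\ell(\nu)+\rho\in I(\delta_k)$ by increasing $n$. Then consecutive points differ by $\lambda_{k+1}$ or by $\lambda_{k+1}+\lambda_k$.
\end{lemma}

\begin{proof}
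If $\nu$ is such a point, then so is one of $\nu+\lambda_{k+1}$ and $\nu+\lambda_{k+1}+\lambda_k$, by \eqref{return}. By the best approximation property, two breaks of $\lambda_k$ differ by at least $q_{k+1}$. As $q_{k+1}+q_k<2q_{k+1}$, there is no break in between.
\end{proof}

Let $n_{k,0}<n_{k,1}<\ldots$ be the breaks of $\lambda_k$. By Lemma \ref{gaps},
\begin{equation}\label{ekj}
n_{k,j}=n_{k,0}+e_{k,j}q_k+jq_{k+1},\qquad 0\le e_{k,j}\le j,
\end{equation}
where $e_{k,j}$ counts the steps $\lambda_{k+1}+\lambda_k$ among the first $j$ steps.

Summation by parts gives $\xi=u'\bigl(v'+\sum_{n\ge0}h(n)p^n\bigr)$ with rational $u'\ne0$ and $v'$. Put $\sigma_k=\sgn\delta_k$. From \eqref{break} we get, in $\Q_p$,
\begin{equation}\label{lac}
(1-p^{q_k})\,\xi=u'\Bigl(c_k+\sigma_k\sum_{j\ge0}p^{n_{k,j}}\Bigr),
\end{equation}
where
$$
c_k=(1-p^{q_k})v'+\sum_{n=0}^{q_k-1}h(n)p^n+\frac{r_kp^{q_k}}{1-p}.
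$$
The $c_k$ are rational numbers with a common denominator. We now regard them as real numbers.

\begin{lemma}\label{beta}
As $k$ tends to infinity with fixed parity, $c_kp^{-q_k}$ converges to a transcendental real number.
\end{lemma}

\begin{proof}
Since $h(q_k-j)-r_k=\lfloor\rho-j\theta+\delta_k\rfloor$, we have
$$
c_kp^{-q_k}=-v'+\sum_{j=1}^{q_k}\lfloor\rho-j\theta+\delta_k\rfloor p^{-j}+o(1).
$$
At most one of the numbers $\rho-j\theta$ is an integer. So the limit exists and differs by a rational number from $S=\sum_{j\ge1}\lfloor\rho-j\theta\rfloor p^{-j}$. Up to an integer, $(1-p)S$ equals
$$
\sum_{j\ge1}\bigl(\lceil(j+1)\theta-\rho\rceil-\lceil j\theta-\rho\rceil\bigr)p^{-j}.
$$
Ferenczi and Mauduit \cite{FeMa} proved that a real number whose expansion in an integer base is a Sturmian word is transcendental. Hence $S$ is transcendental.
\end{proof}

In particular, $0<|c_k|\ll p^{q_k}$ for large $k$, and we can define
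$$
\omega_k=\bigl(p^{q_k},\ p^{q_{k+1}},\ \sigma_kp^{n_{k,0}}/c_k\bigr).
$$
Let $R=\Q[X^{\pm1},Y^{\pm1},Z^{\pm1}]$.

\begin{proposition}\label{generic}
If $F\in R$ is nonzero, then $F(\omega_k)\ne0$ for all large $k$.
\end{proposition}

\begin{proof}
For fixed integers $(i,j)\ne(0,0)$, the point $i\lambda_k+j\lambda_{k+1}$ is nonzero and its image under $\ell$ tends to $0$. Since $\theta$ is irrational, this forces
\begin{equation}\label{infty}
|iq_k+jq_{k+1}|\to\infty .
\end{equation}

Suppose that $F(\omega_k)=0$ for infinitely many $k$, which we may take of the same parity. Then $\beta_k=\sigma_kc_kp^{-q_k}$ tends to a transcendental number $\beta$. The value of $X^iY^jZ^l$ at $\omega_k$ is $p^{g}\beta_k^{-l}$, where
$$
g=iq_k+jq_{k+1}+l(n_{k,0}-q_k).
$$
Pass to a subsequence along which a fixed monomial of $F$ has the largest exponent $g=g_0$, and along which, for each monomial of $F$, the integer $g-g_0$ is constant or tends to $-\infty$. By \eqref{infty}, the monomials for which it is constant have distinct exponents $l$. Letting $k$ tend to infinity in $p^{-g_0}F(\omega_k)=0$, we obtain a nontrivial polynomial equation for $\beta$ over $\Q$. This is a contradiction.
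\end{proof}

\section{Use of Pad\'e approximants in three variables}\label{sec:5}

Given $k$ and a positive integer $N$, set
$$
G=\sum_{j=0}^{N-1}X^{e_{k,j}}Y^j .
$$
Give the monomial $X^iY^jZ^l$ the {\it weight} $iq_k+jq_{k+1}+ln_{k,0}$. By \eqref{ekj}, the monomials of $ZG$ have the positive weights $n_{k,0},\ldots,n_{k,N-1}$. For nonzero $F\in R$, let $\ord F$ and $\deg F$ be the least and the greatest weight of a monomial of $F$, and put $\ord0=+\infty$. Since $R$ is a graded integral domain, $\ord$ and $\deg$ are additive on products.

\begin{definition}\label{type}
A pair $(P,Q)\in R^2$ with $Q\ne0$ is of type $(A,B,m)$ if there is a real number $t$ such that the weights of the monomials of $P$ lie in $[t,t+A]$, those of $Q$ lie in $[t,t+B]$, and
$$
\ord\bigl(Q(1+ZG)-P\bigr)\ge t+m.
$$
\end{definition}

If $(FP,FQ)$ is of some type, then $(P,Q)$ is of the same type: replace $t$ by $t-\ord F$. Also, a pair of type $(A,B,m)$ with $B<m$ satisfies $\ord P=\ord Q$, because $Q(1+ZG)$ has order $\ord Q<t+m$.

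\begin{proposition}\label{transfer}
Let $0<\eps<1/10$. There are integers $N\ge4/\eps$ and $m_0$ with the following property. Let $m\ge m_0$, put $\Delta=\eps m$, and define $k$ by
$$
q_k\le m/N<q_{k+1}.
$$
Let $a,b$ be nonzero integers, and write $|a|=p^A$, $|b|=p^B$. If
$$
|b\xi-a|_p\le p^{-m}\quad\text{and}\quad A+B\le m-3\Delta,
$$
then there is a pair of type $(A+2\Delta,\,B+2\Delta,\,m)$.
\end{proposition}

\begin{proof}
Choose a positive integer $d$ with $(1+1/d)^3(1-\eps/2)<1$, and then an integer $N\ge2(d+1)/\eps$. Thus
\begin{equation}\label{small}
(d+1)q_k\le\Delta/2 .
\end{equation}
Note that $k$ tends to infinity with $m$. Consider the three triples
\begin{equation}\label{three}
\begin{gathered}
(A+2\Delta,\ B+2\Delta,\ A+B+3\Delta),\\
(A+2\Delta,\ m-A-\Delta,\ m),\qquad (m-B-\Delta,\ B+2\Delta,\ m).
\end{gathered}
\end{equation}
Each of them, denoted $(A',B',m')$, has positive entries and satisfies
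\begin{equation}\label{box}
A'+B'=m'+\Delta,\quad \max\{A+B',A'+B\}\le m'-\Delta,\quad m'\le m.
\end{equation}
We construct a pair of each of these types, and then use $(a,b)$ to show that the three pairs are proportional.

\smallskip
{\it Step 1. Construction.} Let $\Omega$ be the set of monomials $X^iY^jZ^l$ with $0\le i,j<dN$ and $0\le l<d$. Define $\Omega'$ in the same way with $d+1$ in place of $d$. For an integer $t$, let $Q$ be a linear combination, with unknown coefficients, of the monomials of $\Omega$ with weight in $[t,t+B']$. All monomials of $Q(1+ZG)$ lie in $\Omega'$ and have weight at least $t$. We require that those with weight in the open interval $(t+A',t+m')$ have coefficient zero. This is a homogeneous linear system.

Summed over all $t\in\Z$, the number of unknowns is at least $B'|\Omega|$. For $\Delta\ge2$, the total number of equations is at most
$$
(m'-A'+1)|\Omega'|=(B'-\Delta+1)|\Omega'|\le(1-\eps/2)B'\,(1+1/d)^3|\Omega|<B'|\Omega| .
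$$
So for some $t$ there are more unknowns than equations, and there is a nonzero solution $Q$ with integer coefficients. Let $P$ be the part of $Q(1+ZG)$ of weight at most $t+A'$. Then $(P,Q)$ is of type $(A',B',m')$.

The system has coefficients $0$ and $1$, and its size is bounded in terms of $d$ and $N$. We may therefore take $P$ and $Q$ in a finite subset $\mathcal F$ of $\Z[X,Y,Z]$ which depends only on $\eps$.

\smallskip
{\it Step 2. Specialization.} Fix an integer $D\ge1$ such that $Dc_k^l$ and $Du'c_k^l$ are integers for all $k$ and for $0\le l\le d+1$. Put $\kappa=Dc_k^dp^{-t}$ and
$$
a'=\kappa\,u'c_k\,P(\omega_k),\qquad b'=\kappa\,(1-p^{q_k})\,Q(\omega_k).
$$
If a monomial of $\Omega'$ has weight $w$ and degree $l$ in $Z$, then $\kappa$ times its value at $\omega_k$ is $\pm Dc_k^{d-l}p^{w-t}$. Hence $a'$ and $b'$ are integers, and \eqref{small} gives
$$
|a'|\ll p^{A'+\Delta/2},\qquad |b'|\ll p^{B'+\Delta/2}.
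$$
By \eqref{lac},
$$
b'\xi-a'=\kappa u'c_k\bigl(Q(1+ZG)-P\bigr)(\omega_k)+\kappa u'\sigma_kQ(\omega_k)\sum_{j\ge N}p^{n_{k,j}}.
$$
As $n_{k,N}\ge Nq_{k+1}>m$, we get $|b'\xi-a'|_p\le p^{-m'}$. The integer
$$
ab'-a'b=b(b'\xi-a')-b'(b\xi-a)
$$
thus has $p$-adic absolute value at most $p^{-m'}$. By \eqref{box}, its real absolute value is $\ll p^{m'-\Delta/2}$. So it is zero when $m$ is large. This means that
$$
a(1-p^{q_k})\,Q(\omega_k)=b\,u'c_k\,P(\omega_k).
$$

\smallskip
{\it Step 3. Conclusion.} The values at $\omega_k$ of our three pairs $(P_i,Q_i)$ lie on one line through the origin. So the polynomials $P_iQ_j-P_jQ_i$ vanish at $\omega_k$. Since $\mathcal F$ is finite, Proposition \ref{generic} shows that they are identically zero when $m$ is large. The ring $R$ is factorial, so the three pairs are multiples of one coprime pair $(P,Q)$. This pair is of all three types \eqref{three}.

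Put $t_0=\ord P=\ord Q$ and $t_1=\ord(Q(1+ZG)-P)-m$. The first type gives
$$
\deg P\le t_0+A+2\Delta,\qquad \deg Q\le t_0+B+2\Delta .
$$
The second and third types give, respectively,
$$
\deg P\le t_1+A+2\Delta,\qquad \deg Q\le t_1+B+2\Delta .
$$
Taking $t=\min\{t_0,t_1\}$ in Definition \ref{type} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{roth}}\label{sec:6}

We now pass from a formal approximation to a repetition. The point of the next statement is its symmetry in $A$ and $B$.

\begin{proposition}\label{rep}
Let $k\ge2$ and $Nq_{k+1}>m$. Suppose that there is a pair of type $(A,B,m)$. Put $\alpha=\min\{A,B\}$ and $\beta=\max\{A,B\}$, and assume that $\beta+q_k+2\le m$. Then there is a repetition $(q,i,j)$ with $j\le m$ and
$$
q+m-j\le\alpha+q_k+1,\qquad i+m-j\le\beta+q_k+2 .
$$
\end{proposition}

\begin{proof}
Let $(P,Q)$ be the pair. Expand $P=\sum P_lZ^l$ and $Q=\sum Q_lZ^l$, with $P_l,Q_l$ in $\Q[X^{\pm1},Y^{\pm1}]$. After multiplying by a power of $Z$, we may assume that $Q_0\ne0$ and $Q_l=0$ for $l<0$. Let $t$ be as in Definition \ref{type}. The parts of $Q(1+ZG)-P$ of degree $0$ and $1$ in $Z$ are
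$$
Q_0-P_0\qquad\text{and}\qquad ZGQ_0+ZQ_1-ZP_1 .
$$
Both have order at least $t+m$, while all weights in $P$ and $Q$ are at most $t+\beta<t+m$. It follows that $Q_0=P_0$, so the weights in $Q_0$ lie in $[t,t+\alpha]$. It also follows that $ZGQ_0$ has no monomial with weight in $(t+\beta,t+m)$. This remains true if $G$ is replaced by $G_\infty=\sum_{j\ge0}X^{e_{k,j}}Y^j$, because the added terms of the product have weight greater than $t+m$.

Identify $X^iY^j$ with the point $i\lambda_k+j\lambda_{k+1}$ of $\Z^2$. Identify $ZX^iY^j$ with $\nu_0+i\lambda_k+j\lambda_{k+1}$, where $\nu_0$ is the first of the points in Lemma \ref{gaps}. In both cases the weight is the first coordinate. The monomials of $ZG_\infty$ become exactly the points of Lemma \ref{gaps}. Let $b_\lambda$ be the coefficient of $Q_0$ at $\lambda$, and define the step function
$$
\varphi=\sum_\lambda b_\lambda\,\mathbf 1_{\ell(\lambda)+I(\delta_k)} .
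$$
Let $\nu=(n,r)$ be any point of $\Z^2$ with
\begin{equation}\label{range}
t+\beta+q_k<n<t+m .
\end{equation}
Whenever $b_\lambda\ne0$, the first coordinate of $\nu-\lambda$ exceeds $q_k$. So the coefficient of $ZG_\infty Q_0$ at $\nu$ is $\varphi(\ell(\nu)+\rho)$. Therefore
\begin{equation}\label{zero}
\varphi(n\theta+\rho-r)=0\qquad\text{for all $r\in\Z$ and all $n$ as in \eqref{range}.}
\end{equation}

The function $\varphi$ is right-continuous and has compact support. It is not identically zero, since it jumps at the left endpoint of the leftmost interval. All its jumps are at points $\ell(\lambda)$ or $\ell(\lambda+\lambda_k)$ with $b_\lambda\ne0$. Take the first two jumps. They give two distinct points $\lambda'=(n',r')$ and $\lambda''=(n'',r'')$, with $n',n''$ in $[t,t+\alpha+q_k]$, such that $\varphi$ has no zero in the nonempty interval $[\ell(\lambda'),\ell(\lambda''))$.

By \eqref{zero}, for $n$ as in \eqref{range} the numbers $n\theta+\rho-\ell(\lambda')$ and $n\theta+\rho-\ell(\lambda'')$ have the same integer part. That is,
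$$
h(n-n')+r'=h(n-n'')+r''.
$$
The range \eqref{range} contains an integer and $\lambda'\ne\lambda''$, so $n'\ne n''$. Put $q=|n'-n''|$ and $x=\min\{n',n''\}-t$. Then $x\ge0$ and $x+q\le\alpha+q_k$. Moreover $h(n)-h(n-q)$ is constant for $i\le n\le j$, where
$$
i=\lfloor\beta+q_k-x\rfloor+1,\qquad j=\lceil m-x\rceil-1 .
$$
We have $1\le q\le i\le j\le m$, and taking differences shows that $(q,i,j)$ is a repetition. The required inequalities follow from $m-j\le x+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps$ as in Proposition \ref{transfer} and let $m$ be large. Let $a,b$ be nonzero integers with $|b\xi-a|_p\le p^{-m}$, $|a|=p^A$ and $|b|=p^B$. Suppose first that $A+B\le m-3\Delta$. Since $q_k\le\Delta/4$, Propositions \ref{transfer} and \ref{rep} give a repetition with $j\le m$ and
\begin{equation}\label{final}
q+m-j\le\min\{A,B\}+\tfrac52\Delta,\quad i+m-j\le\max\{A,B\}+\tfrac52\Delta .
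\end{equation}
Adding these, we get $L(m)\le A+B+5\Delta$. The same bound holds when $A+B>m-3\Delta$, because $L(m)\le m+1$. Hence $M(m)\ge L(m)-5\eps m$ for all large $m$. Together with Lemma \ref{easy} and \eqref{expo}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roth}]
Choose $0<\eps<1/10$ with $(1+\eta)(1-6\eps)\ge1$. For a solution $(a,b)$, write $|a|=p^A$, $|b|=p^B$ and $|b\xi-a|_p=p^{-m}$. Then $B\le A$ and $A+B\le m-6\Delta$. After discarding finitely many solutions, $m$ is large and there is a repetition satisfying \eqref{final}.

Let $(a',b')$ be the pair attached to it by Lemma \ref{easy}. The integer $ab'-a'b$ is divisible by $p^m$, and its absolute value is $\ll p^{A+B+5\Delta/2}$. So it vanishes, and $a/b=a'/b'$. Finally, \eqref{final} gives $j-i-q\ge m-A-B-5\Delta>0$. Thus $\bfs$ begins with $UVV$, where $U=s_0\ldots s_{i-q-1}$ and $V=s_{i-q}\ldots s_{i-1}$.
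\end{proof}

\section{Characteristic words and the $p$-adic Fibonacci number}\label{sec:7}

In this section we take $\rho=0$. Then $\bfs$ is the characteristic word preceded by $0$, and the same Sturmian numbers are attached to both words.

For a repetition $(q,i,j)$, define its {\it excess} $e=j-i-q$ and put
$$
j^-=j-e=i+q,\qquad j^+=j+e .
$$
A repetition with $i\le m<j$ can be truncated at $m$. Hence
\begin{equation}\label{tent}
\min\{L(m),m\}=\min\Bigl\{m,\ \min_{(q,i,j)}\max\{j^-,\,2m-j^+\}\Bigr\},
\end{equation}
where the inner minimum is over all repetitions of positive excess.

On $[i,j]$, the function $h(n)-h(n-q)$ has a constant value $r$. So $[i,j]$ contains no break of $\lambda=(q,r)$, and we say that the repetition belongs to $\lambda$. If $\lambda$ is a multiple of a primitive point, then by \eqref{break} the interval $[i,j]$ contains no break of that point either. Decreasing $q$ or enlarging $[i,j]$ decreases $j^-$ and increases $j^+$. In \eqref{tent} we may therefore keep only the {\it reduced} repetitions: those with $e>0$, $\lambda$ primitive and $[i,j]$ maximal. Repetitions of bounded period have bounded excess. They affect \eqref{tent} by $O(1)$, and we ignore them.

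The following lemma is a version of well-known facts on powers in Sturmian words.

\begin{lemma}\label{reduced}
A reduced repetition of large period belongs to $\lambda_{k-1}+l\lambda_k$ for some $k$ and some $0\le l<a_{k+1}$. Its excess is at most $q_k$. Moreover, either $j-i\le q_k$ or $i>q_{k+1}$.
\end{lemma}

\begin{proof}
Let $\delta=\ell(\lambda)$. Suppose that some $\nu=(n,r')$ has $0<n<q$ and $\ell(\nu)$ strictly between $0$ and $\delta$. Then $\nu$ and $\lambda-\nu$ are linearly independent. In the coordinates $(n,\ell)$, the rectangle $[i,i+q]\times I(\delta)$ contains a translate of a half-open parallelogram spanned by them. So it contains a lattice point, which gives a break in $[i,j]$, a contradiction. Thus $\lambda$ is a one-sided best approximation to $\theta$. By the theory of continued fractions, it has the stated form.

Applying \eqref{return} with $\delta'=\delta_k$, we see that consecutive breaks of $\lambda$ differ by at most $q+q_k$. Also, the integers $q+q_k,\ q+2q_k,\ldots,\ q_{k+1}$ are breaks, since $\delta+\delta_k,\ \delta+2\delta_k,\ldots,\ \delta_{k+1}$ lie strictly between $0$ and $\delta$. The remaining assertions follow.
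\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
{\it The ordinary exponent.} For a repetition of positive excess, the ratio $2m/\max\{j^-,2m-j^+\}$ is largest at $m=j$. By Theorem \ref{main} and \eqref{tent}, $\tmu(\xi)$ is thus the upper limit of $2j/(i+q)$ over the reduced repetitions, as $q$ tends to infinity. In the two cases of Lemma \ref{reduced}, this quantity is at most
\begin{equation}\label{two}
1+\frac{q_k}{q_{k-1}}\qquad\text{and}\qquad 2+\frac{2q_k}{q_{k+1}+q_{k-1}},
\end{equation}
respectively. Both values are attained, up to a factor $1+o(1)$, by repetitions belonging to $\lambda_{k-1}$. Indeed, by Lemma \ref{gaps}, its first break after $q_{k-1}$ is $q_{k-1}+q_k$. Its next break after $q_{k+1}$ is $q_{k+1}+q_k+q_{k-1}$, because $\delta_{k+1}+\delta_k\notin I(\delta_{k-1})$.

In case $(i)$, the two quantities \eqref{two} tend to $\gamma^2$ and $2+2/\sqrt5$, and the second limit is the larger. In case $(ii)$ we have $\sigma:=\limsup q_{k+1}/q_k\ge2$. The upper limit of the second quantity is then at most $4-4/(\sigma+2)\le1+\sigma$. Hence $\tmu(\xi)=1+\sigma$. Applied to the first of the two repetitions above, Lemma \ref{easy} gives $\mu(\xi)\ge1+\sigma$. As $\mu\le\tmu$, this proves $(ii)$.

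\smallskip
{\it The uniform exponent.} Consider two repetitions of positive excess, ending at $j_1\le j_2$. By \eqref{tent}, for $j_1\le m\le j_2$ we have $L(m)\le\min\{2m-j_1^+,\,j_2^-\}+1$, and so
\begin{equation}\label{chain}
\frac{2m}{L(m)-1}\ge1+\frac{j_1^+}{j_2^-}.
\end{equation}
From now on, positions are given up to $O(1)$.

In case $(i)$, for large $k$ we have $\delta_{k+1}=-\delta_k/\gamma$ and $q_{k+1}=\gamma q_k+o(1)$. Every reduced repetition of large period belongs to some $\lambda_k$. By Lemma \ref{gaps}, the first breaks of $\lambda_k$ after $q_k$ are
$$
\gamma^2q_k,\qquad 2\gamma^2q_k,\qquad \gamma^4q_k,\qquad(\gamma^4+\gamma^2)q_k .
$$
For the first four reduced repetitions of period $q_k$, the pair $(j^-,j^+)$ is therefore $q_k$ times
\begin{equation}\label{table}
(2,\,2\gamma),\quad(\gamma^2+1,\,\gamma^4),\quad(2\gamma^2+1,\,\gamma^4+\gamma^{-1}),\quad(\gamma^4+1,\,\gamma^5).
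\end{equation}
All later ones have $j^-\ge(\gamma^4+\gamma^2+1)q_k$.

The second repetition of period $q_{k-2}$, the first of period $q_k$ and the second of period $q_{k-1}$ end at $2q_k$, $\gamma^2q_k$ and $2q_{k+1}$. Applying \eqref{chain} twice, we get
$$
\htmu(\xi)\ge\min\Bigl\{1+\frac{\gamma^2}2,\ 1+\frac{2\gamma}{\sqrt5}\Bigr\}=1+\frac{\gamma^2}2=2+\frac1{2\gamma}.
$$

For the reverse inequality, take $m=\lfloor(1+\gamma^2/2)q_k\rfloor$. We claim that $L(m)\ge2q_k-O(1)$. Otherwise, by \eqref{tent}, some reduced repetition satisfies
$$
j^-<2q_k-C,\qquad j^+>\gamma^2q_k+C,
$$
with $C$ as large as we please. Let $q_{k-r}$ be its period. The first inequality gives $r\ge1$. The excess is greater than $q_k/(2\gamma)$ and at most $q_{k-r+1}$, so $r\le3$. For $r=1,2,3$, the bound on $j^-$ leaves only the first one, two and four entries of \eqref{table}, respectively. In each case $j^+\le\gamma^{r+2}q_{k-r}+O(1)=\gamma^2q_k+O(1)$. This contradiction proves the claim, and $(i)$ follows.

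In case $(iii)$, the first two reduced repetitions of period $q_k$ have
$$
(j^-,j^+)=(2q_k,\,2q_{k+1})\quad\text{and}\quad(j^-,j^+)=(q_{k+1}+2q_k,\,3q_{k+1}),
$$
and the later ones have $j^->2q_{k+1}$. We apply \eqref{chain} to these two and to the first repetition of period $q_{k+1}$. This gives the lower bounds $(3q_{k+1}+2q_k)/(q_{k+1}+2q_k)$ and $5/2$.

These bounds are attained, up to $o(1)$, at $m=3q_{k+1}/2+q_k$ and at $m=5q_{k+1}/2$. Indeed, a reduced repetition which improved on them by more than $O(1)$ in \eqref{tent} would have $j^-<2q_{k+1}$, hence period less than $q_{k+1}$. Its excess would be greater than $q_{k+1}/2-q_k\ge q_k$. By Lemma \ref{reduced} its period would be $q_k$, so it would be one of the two repetitions already used. This proves $(iii)$.
\end{proof}

\section{Additional remarks}\label{sec:8}

Theorem \ref{main} can be phrased in the language of \cite{Bu21}. Take $u=1$, $v=0$ and
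$$
x_m=\frac{s_0+s_1p+\cdots+s_{m-1}p^{m-1}}{p^m}.
$$
Then $p^{M(m)-m}$ is the least nonzero value of $|b|\,|bx_m-T|$ with $b,T$ integers. By Legendre's theorem and the usual estimates for convergents, this is comparable to the inverse of the largest partial quotient of $x_m$. Hence, for every Sturmian word, the largest partial quotient of $x_m$ equals $p^{m-L(m)+o(m)}$.

\medskip

The range $|b|>|a|$ can contain very good approximations; Theorem \ref{main} says only that they are essentially never better than the periodic ones. For an example, let $\rho=0$ and assume that $q_{k+1}\ge5q_k$ infinitely often. Put $n=q_k+q_{k+1}$. By \eqref{lac}, for a fixed integer $D\ge1$,
$$
D(1-p^{q_k})\xi\equiv c+c'p^{n}\pmod{p^{2q_{k+1}}},
$$
where $c,c'$ are integers, nonzero for large $k$, with $|c|\ll p^{q_k}$ and $|c'|\ll1$. The integers
$$
a=c^2,\qquad b=D(1-p^{q_k})(c-c'p^n)
$$
satisfy $|b\xi-a|_p\le p^{-2q_{k+1}}$ and $|ab|\ll p^{q_{k+1}+4q_k}$. They give infinitely many solutions of \eqref{good} with $\eta=1/10$, along which $a/b$ tends to $0$ in $\mathbb R$.

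\medskip

Our estimates are accurate only up to factors $p^{o(m)}$, and they do not settle the question on bounded partial quotients in \cite[Problem 8.1]{Bu21}. They also leave open the counterpart of Theorem \ref{roth} in the other range.

\begin{problem}
For a Sturmian number $\xi$ and $\eta>0$, describe all but finitely many solutions of \eqref{good} with $|b|>|a|$.
\end{problem}

\end{document}
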